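# On the leading coefficients of polyregular functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth rate of a polyregular function is known to be $\Theta(n^k)$ for a computable integer $k$. We determine it up to a factor $1+o(1)$ and describe the constants that occur. The growth rate is always $cn^k+O(n^{k-1/2})$, where the real number $c$ can be approximated in nondeterministic linear space. Conversely, every positive real that can be approximated in nondeterministic linear space and small exponential time is the constant $c$ of some function of quadratic growth. This includes $\pi$, $e$ and all positive algebraic numbers. It is undecidable whether the growth rate of a quadratic function is exactly $n^2$.

## 1 Introduction

Polyregular functions are the string-to-string functions defined by pebble transducers or, equivalently, by MSO interpretations [1, 4]. Here is one. It reads a string over $\{a,\#\}$, and for each position labelled $a$ it prints the input with the block of $a$'s around that position removed:

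$$aa\#a \quad\mapsto\quad \#a\cdot \#a\cdot aa\#.$$

The *growth rate* of a function $f$ is

$$\gamma_f(n)=\max\{|f(w)| : |w|\le n\}.$$

Bojańczyk [2] proved that a polyregular function has growth rate $\Theta(n^k)$, where $k$ is the least dimension of an interpretation defining it. This fixes the growth rate up to a constant factor. We ask three questions about that factor.

- **Existence.** Does $\gamma_f(n)/n^k$ converge? We call its limit the *leading coefficient* of $f$.
- **Values.** Which real numbers are leading coefficients?
- **Comparison.** Can one decide whether two growth rates are equal, or asymptotically equal?

The answer to the second question is in terms of computational complexity. Write $\mathcal L_\alpha$ for the positive reals that a nondeterministic machine can approximate from below, to $m$ bits, in space $O(m)$ and time $O(2^{\alpha m})$. We prove

$$\mathcal L_{1/13}\ \subseteq\ \left\{\begin{array}{c}\text{leading coefficients of}\\ \text{quadratic functions}\end{array}\right\}\ \subseteq\ \left\{\begin{array}{c}\text{leading coefficients of}\\ \text{polyregular functions}\end{array}\right\}\ \subseteq\ \mathcal L_{3}.$$

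The results are organized as follows.

- In Section 2, we show that the leading coefficient exists, that it can be computed to any precision, and that it lies in $\mathcal L_3$. The error term is $O(n^{k-1/2})$, and the example above shows that this is optimal.
- In Section 3, we show that quadratic functions realize every number in $\mathcal L_{1/13}$. The same construction shows that growth rates cannot be compared, exactly or asymptotically.

For linear growth, the leading coefficient is rational and can be computed exactly. So both irrational values and undecidability begin at $k=2$.

We do not obtain an exact description of the set of leading coefficients, since the two time bounds differ by a constant factor in the exponent. The gap disappears if one may space out the binary digits (Corollary 3.3). Our undecidability result concerns inequalities between output lengths. It does not address the equivalence problem, for which see [3].

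**Earlier work.** Integer growth exponents for automata go back to Schützenberger [16] and to Weber and Seidl [19]. They were used for transducers in [2, 5] and extended to trees in [8]. These works determine the exponent and leave the constant unspecified. The levels in Section 2.2 come from this line of work. The argument in Section 2.3 is a discrete version of averaging in control theory [7].

Limits of subword densities are studied in [9]. We recall that Kenyon found the number $e$ in an extremal problem for a subword of length four, so isolated transcendental values are not a new phenomenon. Undecidability of polynomial inequalities between counts usually comes from Hilbert's tenth problem, as for subwords in [17] and for graph densities in [10]. We borrow from such proofs the use of squares as penalties, but we need a different encoding to stay within degree two. Describing a family of growth constants by their computability follows the example of Hochman and Meyerovitch [11].

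## 2 Existence of the leading coefficient

In this section we show that $\gamma_f(n)/n^k$ converges. We cut an input into short factors, and stretch or shrink each factor while preserving its first-order statistics.

### 2.1 Growth rates

We need little about MSO interpretations, and refer to [2] for the definition. An interpretation comes with a finite list of MSO formulas whose free variables range over positions. Its output length is the total number of tuples selected by these formulas. Conversely, every such list defines an interpretation with a one-letter output alphabet, by ordering the tuples lexicographically. Polyregular functions include the functions of deterministic one-way transducers, and are closed under composition [1].

We exclude functions whose output is always empty. Our starting point is the following result.

**Theorem 2.1** ([2, Section 2]). *Given a polyregular function $f$, one can compute $k\in\{0,1,\ldots\}$ such that $\gamma_f(n)=\Theta(n^k)$.*

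We call $k$ the *degree* of $f$, and say that $f$ is *quadratic* if $k=2$.

**Definition 2.2.** A real $c>0$ belongs to $\mathcal L_\alpha$ if there is a nondeterministic multitape Turing machine with the following behaviour on input $1^m$.

1. Every run uses space $O(m)$ and time $O(2^{\alpha m})$.
2. Every accepting run ends with a rational number $q\le c$ on a tape, written as a fraction in binary.
3. Some accepting run has $q\ge c-2^{-m}$.

**Theorem 2.3.** *For every polyregular function $f$ of degree $k$ there is a real $c\in\mathcal L_3$ such that*

$$\gamma_f(n)=cn^k+O(n^{k-1/2}).$$

*The constant in the error term can be computed from $f$. If $k\le1$, then $c$ is rational and can be computed exactly.*

**Example 2.4.** Take the function from the introduction. Suppose the input has length $n$, with $s$ separators and blocks of lengths $\ell_0,\ldots,\ell_s$. The output has length

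$$n^2-sn-\sum_i \ell_i^2\ \le\ n^2-sn-\frac{(n-s)^2}{s+1}.$$

The amount subtracted from $n^2$ is $\Omega(n^{3/2})$ for every $s$. It is $O(n^{3/2})$ when all blocks have length about $\sqrt n$. Hence the growth rate is $n^2-\Theta(n^{3/2})$, and the error term in the theorem cannot be improved.

For the rest of the section, fix $f$ of degree $k$. All constants hidden in $O(\cdot)$ can be computed from $f$.

### 2.2 Levels

For each formula of the interpretation, take a deterministic automaton that recognizes the selected tuples, written as markings of the input. Delete the states that lie on no accepting run, and take the disjoint union of these automata. Let $M(w)_{pq}$ be the number of markings of $w$ that lead from state $p$ to state $q$. Then $M$ is a morphism into matrices over $\mathbb N$, and

$$|f(w)|=I\cdot M(w)\cdot F,$$

where $I$ and $F$ are the characteristic vectors of the initial and final states.

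Every run extends to an accepting one, so it marks each variable at most once. Therefore $M(w)_{pq}$ and $(I\cdot M(w))_q$ count tuples selected by MSO formulas, and Theorem 2.1 applies to them. Define the *level* $h(q)$ to be the degree of $w\mapsto (I\cdot M(w))_q$. Since a final state can be reached from $q$, we have $0\le h(q)\le k$.

Let $M_j(w)$ be obtained from $M(w)$ by keeping the entries with $h(q)-h(p)=j$ and setting the others to zero.

**Lemma 2.5.** *We have $M=M_0+\cdots+M_k$. The map $M_0$ is a morphism with finite image, and*

$$\|M_j(w)\|=O\big((1+|w|)^j\big).$$

*Proof.* Suppose that $w\mapsto M(w)_{pq}$ is not identically zero and has degree $d$. Choose $u$ and $v$ of length at most $n$ that maximize the two factors on the right of

$$(I\cdot M(uv))_q\ \ge\ (I\cdot M(u))_p\cdot M(v)_{pq}.$$

This shows that $h(q)\ge h(p)+d$. So runs never decrease the level, which gives the decomposition of $M$ and shows that $M_0$ is a morphism. Entries between states of equal level are bounded integers, so $M_0$ has finite image. This image can be computed.

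For the last claim, write each letter's matrix as $M_0(a)+\cdots+M_k(a)$ and expand the product $M(w)$. A term that contributes to $M_j(w)$ has at most $j$ factors with a positive index. There are $O((1+|w|)^j)$ such terms. Each has bounded norm, because its remaining factors group into at most $j+1$ elements of the image of $M_0$. ∎

For $n\ge1$, define

$$R_n(w)=\sum_{j=0}^k \frac{M_j(w)}{n^j}.$$

This is $M(w)$ conjugated by a diagonal matrix, so $R_n$ is a morphism. For $|w|\le n$, Lemma 2.5 gives

$$\|R_n(w)\|=O(1)\qquad\text{and}\qquad \frac{|f(w)|}{n^k}=L(R_n(w))+O(1/n). \tag{1}$$

Here $L$ is the linear map that sums the entries $(p,q)$ with $p$ initial, $q$ final and $h(q)-h(p)=k$.

The matrix $M_1$ records the first-order statistics mentioned above. We now show that it can be multiplied by any nonnegative real, up to a small error.

**Lemma 2.6.** *For each matrix $E$ in the image of $M_0$, the set*

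$$\{(|u|,M_1(u)) : M_0(u)=E\}$$

*is effectively semilinear. Moreover, one can compute $B\ge1$ such that for every string $u$ and real $t\ge0$ there is a string $v$ with*

$$M_0(v)=M_0(u),\qquad |v|\le t|u|+B(1+t),\qquad \|M_1(v)-tM_1(u)\|\le B(1+t).$$

*Proof.* For $u=a_1\cdots a_\ell$ we have

$$M_1(u)=\sum_i M_0(a_1\cdots a_{i-1})\,M_1(a_i)\,M_0(a_{i+1}\cdots a_\ell).$$

Annotate each letter with the two values of $M_0$ that surround it in this sum. The correctly annotated strings with $M_0(u)=E$ form a regular language. The pair $(|u|,M_1(u))$ is a linear function of the Parikh vector of the annotated string, so the first claim follows from Parikh's theorem [15].

For the second claim, write $(|u|,M_1(u))=b+\sum_i n_ip_i$, using the base $b$ and periods $p_i$ of one of the finitely many linear sets. Let $v$ be a string that realizes $b+\sum_i\lfloor tn_i\rfloor p_i$ in the same set. This vector differs from $t\cdot(|u|,M_1(u))$ by at most $(1+t)\|b\|+\sum_i\|p_i\|$. ∎

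### 2.3 Proof of Theorem 2.3

Write $g(n)=\gamma_f(n)/n^k$. The main step is the following lemma.

**Lemma 2.7** (Transfer Lemma). *For all $n,n'\ge1$,*

$$|g(n)-g(n')|=O\big(\min(n,n')^{-1/2}\big).$$

We first explain how it implies the theorem.

*Proof of Theorem 2.3, using the Transfer Lemma.* The sequence $g(n)$ is Cauchy. Its limit $c$ is positive by Theorem 2.1. Letting $n'$ tend to infinity gives $|g(n)-c|=O(n^{-1/2})$, which is the required error term.

To see that $c\in\mathcal L_3$, on input $1^m$ take $n=O(4^m)$ such that $|g(n)-c|\le2^{-m-1}$. Guess a string $w$ of length at most $n$ letter by letter, storing only its length and the vector $I\cdot M(w)$. These need $O(m)$ bits. Output

$$|f(w)|/n^k-2^{-m-1}.$$

This is always at most $c$, and for the best $w$ it is at least $c-2^{-m}$. The running time is $4^m$ times a polynomial in $m$.

If $k=0$, then $M=M_0$ has a finite computable image, from which $c$ can be read. If $k=1$, then the set of pairs $(|w|,|f(w)|)$ is effectively semilinear by Lemma 2.6, and $c$ is the largest slope of one of its periods. ∎

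*Proof of the Transfer Lemma.* By symmetry, it suffices to bound $g(n)-g(n')$ from above. Put

$$m=\min(n,n'),\qquad K=\lceil\sqrt m\rceil,\qquad \delta=\frac{2BK}m,\qquad t=(1-\delta)\frac{n'}{n},$$

with $B$ from Lemma 2.6. Since $g$ is bounded, we may assume that $m$ is large enough to make $\delta\le1$. Note that $1+t\le 2n'/m$.

Take $w$ with $|w|\le n$ and $|f(w)|=\gamma_f(n)$. Cut it into $K$ factors $w_1,\ldots,w_K$ of length $O(n/K)$. Apply Lemma 2.6 to each factor, obtaining strings $v_1,\ldots,v_K$ of length $O(n'/K)$. Their concatenation $v$ satisfies

$$|v|\le tn+KB(1+t)\le(1-\delta)n'+\delta n'=n'.$$

We compare $R_n(w_i)$ with $R_{n'}(v_i)$ term by term. The terms with $j=0$ are equal. The terms with $j\ge2$ are $O(1/K^2)=O(1/m)$ by Lemma 2.5. For $j=1$,

$$\frac{M_1(v_i)}{n'}=(1-\delta)\frac{M_1(w_i)}{n}+O\Big(\frac{1+t}{n'}\Big)=\frac{M_1(w_i)}{n}+O\Big(\frac\delta K+\frac1m\Big).$$

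Since $\delta/K=O(1/m)$, we get $\|R_{n'}(v_i)-R_n(w_i)\|=O(1/m)$. Now

$$R_{n'}(v)-R_n(w)=\sum_{i=1}^K R_{n'}(v_1\cdots v_{i-1})\,\big(R_{n'}(v_i)-R_n(w_i)\big)\,R_n(w_{i+1}\cdots w_K).$$

The outer factors are bounded by (1), so the sum has norm $O(K/m)=O(m^{-1/2})$. Using (1) again,

$$g(n')\ \ge\ |f(v)|/(n')^k\ \ge\ g(n)-O(m^{-1/2}).\qquad ∎$$

## 3 On the power of quadratic growth

The previous section shows that leading coefficients can be approximated in linear space. We now prove a converse.

**Theorem 3.1.** *Every number in $\mathcal L_{1/13}$ is the leading coefficient of a quadratic polyregular function.*

In particular, this applies to every positive real computable in polynomial time and linear space. Positive algebraic numbers are examples, by bisection, and so are $e$ and $\pi$, by their usual series.

**Theorem 3.2.** *Given a two-counter machine, one can compute a quadratic polyregular function $f$ such that:*

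1. *if the machine does not halt, then $\gamma_f(n)=n^2$ for all $n$;*
2. *if the machine halts, then the leading coefficient of $f$ is greater than $1$.*

Halting of two-counter machines, started with empty counters, is undecidable [14]. So each of the following is undecidable for quadratic $f$:

- whether $\gamma_f(n)=n^2$ for all $n$;
- whether the leading coefficient of $f$ is $1$;
- whether $|f(w)|\le|w|^2$ for all $w$.

The next corollary, proved in Appendix B, combines Theorems 2.3 and 3.1 into an equivalence.

**Corollary 3.3.** *For a binary sequence $b_1,b_2,\ldots$, the following are equivalent.*

1. *The language $\{1^i : b_i=1\}$ is recognized in nondeterministic linear space.*
2. *For some integer $D\ge2$, the number $1+\sum_i b_i2^{-Di}$ is the leading coefficient of a polyregular function.*

*The function in item 2 can be chosen to be quadratic.*

Here is the idea behind the two theorems. If $x$ and $y$ are the lengths of neighbouring blocks, then $x^2$, $xy$ and $y^2$ count definable pairs of positions. A quadratic function can therefore charge a penalty $(x-y)^2$ when the blocks differ. This lets it check a run of a counter machine written in unary.

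There are two difficulties. First, the leading coefficient sees only proportions, and one wrong step in a long run incurs a tiny penalty. We therefore let the machine produce the coefficient digit by digit, with each new digit worth less than the cheapest fault that could precede it.

Second, a quadratic penalty does not prevent small deviations. Rewarding some block moves its optimal length away from the intended one. We therefore keep the rewarded blocks separate from the run and compute their optimum exactly. It turns out to be a continued fraction.

Section 3.1 defines the machines and states the Compilation Lemma, which turns them into functions. Section 3.2 derives both theorems from that lemma, and Section 3.3 proves it.

### 3.1 Generators

**Digits.** A *digit* is a rational number in $[0,1/4]$. Fix $\lambda=2^{-6}$, and for a digit $d$ define

$$\psi_d(x)=\frac{\lambda^2}{1-d-x}\qquad\text{for } x\in[0,1/4].$$

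The values of $\psi_d$ lie in $[2^{-12},2^{-11}]$, and its derivative lies in $[2^{-12},2^{-10}]$. For a sequence of digits $\sigma=d_1\cdots d_j$, put

$$\psi_\sigma=\psi_{d_1}\circ\cdots\circ\psi_{d_j},\qquad \mathrm{val}(\sigma)=\psi_\sigma(0).$$

The empty sequence has value $0$. By the bounds on the derivative, if $\sigma$ has length $j$ then

$$2^{-12j}x\ \le\ \psi_\sigma(x)-\mathrm{val}(\sigma)\ \le\ 2^{-10j}x. \tag{2}$$

Since $\mathrm{val}(\sigma\tau)=\psi_\sigma(\mathrm{val}(\tau))$ and $\mathrm{val}(\tau)\le 2^{-11}$, it follows that

$$\mathrm{val}(\sigma\tau)\le \mathrm{val}(\sigma)+2^{-10j-11}\qquad\text{for every }\tau. \tag{3}$$

**Machines.** Consider a finite directed graph with an initial vertex and counters $1,\ldots,p$. Each edge carries one of the instructions

$$\mathsf{inc}(r),\qquad \mathsf{dec}(r),\qquad \mathsf{zero}(r),\qquad \mathsf{skip},\qquad \mathsf{emit}(d),$$

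where $r$ is a counter and $d$ is a digit. All paths below are finite and begin in the initial vertex, with all counters at zero. A step is *faulty* if it decrements a counter that is zero, or applies $\mathsf{zero}$ to a counter that is not. A *run* is a path with no faulty step. A step belongs to *phase* $j$ if exactly $j-1$ emit instructions precede it.

**Definition 3.4.** A *generator* is a graph as above such that, in every run, phase $j$ has at most $2^j$ steps for each $j\ge1$. Its *value* is the supremum of $\mathrm{val}(\sigma)$, where $\sigma$ ranges over the digit sequences emitted by runs.

**Lemma 3.5** (Compilation Lemma). *Let $C=2^{14}$. Given a generator and a rational $\rho>0$, one can compute a quadratic polyregular function with leading coefficient*

$$\rho\,(C+x),$$

*where $x$ is the value of the generator. Moreover, every input $w$ has an output of length at most $\rho\,(C+x)|w|^2$.*

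It matters that $C$ does not depend on the generator, because the generator for Theorem 3.1 uses $C$ in its own computation.

### 3.2 Proofs of Theorems 3.1 and 3.2

We begin with undecidability, which is simpler.

*Proof of Theorem 3.2, using the Compilation Lemma.* Put

$$x_*=\tfrac87\lambda^2,\qquad d_*=\tfrac18-x_*,$$

so that $x_*$ is the fixed point of $\psi_{d_*}$. The generator simulates the given deterministic machine and emits $d_*$ after each of its steps. If the machine halts, the generator goes on to emit $1/4$ forever. Every phase has at most two steps.

If the machine does not halt, the value is $x_*$. Suppose it halts after $j$ steps. The value is then $\psi_{d_*}^j(x')$, where $x'$ is the fixed point of $\psi_{1/4}$. We have $x'\ge\frac43\lambda^2>x_*$, so the value exceeds $x_*$.

Apply the Compilation Lemma with $\rho=1/(C+x_*)$. Add a fresh input letter, and let the output have length $|w|^2$ on all inputs $w$ that contain it. The resulting function has both required properties. ∎

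*Proof of Theorem 3.1, using the Compilation Lemma.* Let $c\in\mathcal L_{1/13}$. Define the interval

$$J=\big[\tfrac98\lambda^2,\ \tfrac54\lambda^2\big],$$

which has length $2^{-15}$. Choose a rational $\rho>0$ such that $x=c/\rho-C$ lies in $J$. It suffices to construct a generator of value $x$.

Let $\Delta$ be the finite set of digits that are multiples of $2^{-15}$. We claim that every $y\in J$ equals $\psi_d(y')$ for some $d\in\Delta$ and $y'\in J$. This equation says that

$$d+y'=1-\lambda^2/y,$$

and the right side lies in $[1/9,1/5]$. Subtracting a suitable multiple $d$ of $2^{-15}$ brings it into $J$, and this $d$ lies in $[0,1/4]$. This proves the claim.

Applying the claim repeatedly, we obtain an infinite sequence over $\Delta$ whose prefix $\sigma_j$ of length $j$ satisfies $x\in\psi_{\sigma_j}(J)$. Call this sequence the *expansion* of $x$. By (2),

$$2^{-12j-12}\ \le\ x-\mathrm{val}(\sigma_j)\ \le\ 2^{-10j-11}. \tag{4}$$

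Fix a natural number $m_0$ with $2^{-m_0}\le2^{-12}\rho$. Consider the nondeterministic Turing machine that does the following in its $j$-th phase.

1. It guesses a digit from $\Delta$ and appends it to the stored list of digits, obtaining $\sigma$.
2. It runs the machine from Definition 2.2 for $c$, on input $1^{12j+m_0}$.
3. If that machine accepts with some $q\ge\rho\,(C+\mathrm{val}(\sigma))$, it emits the guessed digit. Otherwise it stops.

Every emitted sequence has value at most $x$, because $q\le c$. By the left inequality in (4),

$$\rho\,(C+\mathrm{val}(\sigma_j))\le c-2^{-12j-m_0},$$

so every prefix of the expansion can be emitted. By the right inequality, the values of these prefixes converge to $x$.

The fraction $\mathrm{val}(\sigma)$ has $O(j)$ bits and can be computed in polynomial time and linear space. Hence phase $j$ uses space $O(j)$ and time $O(2^{12j/13})$ on every run. Appendix A shows that such a machine can be simulated by a generator, which emits only sequences of the Turing machine and emits every prefix of the expansion. This generator has value $x$. ∎

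### 3.3 Proof of the Compilation Lemma

Fix a generator with $p$ counters and value $x$. We build two quadratic forms. The *reward* has a maximum determined by the emitted digits. The *penalty* detects faulty steps. We then implement both by counting pairs of input positions.

#### 3.3.1 The reward

For $\sigma=d_1\cdots d_m$, define

$$S_\sigma(s_0,\ldots,s_m)=\sum_{j=1}^m\Big(2\lambda s_{j-1}s_j-(1-d_j)s_j^2\Big).$$

**Lemma 3.6.** *For fixed $s_0\ge0$, the maximum of $S_\sigma$ over real $s_1,\ldots,s_m$ is $\mathrm{val}(\sigma)\,s_0^2$. It is attained at a point where $0\le s_j\le s_{j-1}/32$ for all $j\ge1$.*

*Proof.* We use induction on $m$, and the case $m=0$ is trivial. For the induction step, it is convenient to prove the formula for the maximum for all real $s_0$. Put $y=\mathrm{val}(d_2\cdots d_m)$. Maximizing over $s_2,\ldots,s_m$ leaves

$$2\lambda s_0s_1-(1-d_1-y)s_1^2.$$

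The maximum of this expression is $\psi_{d_1}(y)s_0^2$, attained at $s_1=\lambda s_0/(1-d_1-y)$. For $s_0\ge0$, this lies between $0$ and $2\lambda s_0=s_0/32$. ∎

#### 3.3.2 The penalty

We describe the counters by a vector $z=(u,y_1,\ldots,y_p)$. The coordinate $u$ is a unit of length, and counter $r$ is meant to hold $y_r/u$. Each edge $t$ acts on such vectors by a linear map $A_t$:

| instruction | action |
|---|---|
| $\mathsf{inc}(r)$ | add $u$ to $y_r$ |
| $\mathsf{dec}(r)$ | subtract $u$ from $y_r$ |
| $\mathsf{zero}(r)$ or $\mathsf{skip}$ | identity |
| $\mathsf{emit}(d)$ | divide all coordinates by $8$ |

Fix a path $t_1\cdots t_\ell$ and a real $n\ge0$. Consider vectors $z_i=(u_i,y_{i,1},\ldots,y_{i,p})$ for $i=0,\ldots,\ell$. Their *defects* are:

1. the coordinates of $z_0-(n/64,0,\ldots,0)$;
2. the coordinates of $z_i-A_{t_i}z_{i-1}$, for $i=1,\ldots,\ell$;
3. the number $y_{i,r}$, whenever $t_i$ carries the instruction $\mathsf{zero}(r)$.

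The *penalty* $P$ is the sum of the squares of the defects.

**Lemma 3.7.**

1. *If the path is a run, then there are nonnegative vectors $z_0,\ldots,z_\ell$ with $P=0$ whose coordinates sum to at most $n/2$ in total.*
2. *If the first faulty step of the path is in phase $j$, then all nonnegative vectors $z_0,\ldots,z_\ell$ satisfy $P\ge2^{-10j-12}n^2$.*

*Proof.* Define the *ideal* vectors by

$$z_0^*=(n/64,0,\ldots,0),\qquad z_i^*=A_{t_i}z_{i-1}^*.$$

Then $y^*_{i,r}$ equals $u_i^*$ times the value of counter $r$ after $i$ steps, where we allow this value to be negative. If step $i$ is in phase $j$, then $u_i^*\le8^{-j-1}n$, with equality unless the step is an emit.

For item 1, take the ideal vectors. They are nonnegative and have no nonzero defects. A step $i$ in phase $j$ satisfies

$$i\le2+4+\cdots+2^j<2^{j+1},$$

and the counters sum to at most $i$ after it. So the coordinates of $z_i^*$ sum to at most $2^{j+1}8^{-j-1}n=4^{-j-1}n$. The total is at most

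$$\frac n{64}+\sum_{j\ge1}2^j4^{-j-1}n=\frac n{64}+\frac n4\le\frac n2.$$

For item 2, put $\varepsilon=\sqrt P$, so that every defect has absolute value at most $\varepsilon$. By induction on $i$,

$$|u_i-u_i^*|\le(i+1)\varepsilon,\qquad |y_{i,r}-y_{i,r}^*|\le(i+1)^2\varepsilon.$$

Indeed, step $i$ adds at most $\varepsilon$ to the error in $u$. It adds at most $|u_{i-1}-u^*_{i-1}|+\varepsilon\le(i+1)\varepsilon$ to the error in $y_r$.

Let $i$ be the first faulty step. The steps before it form a run, so $i+1\le2^{j+1}$. The step is not an emit, so $u_i^*=8^{-j-1}n$. There are two cases.

- The step decrements counter $r$ from zero. Then $y^*_{i,r}=-u_i^*$, while $y_{i,r}\ge0$.
- The step is a false zero test on counter $r$. Then $y^*_{i,r}\ge u_i^*$, while $y_{i,r}$ is a defect and so is at most $\varepsilon$.

In both cases,

$$8^{-j-1}n\ \le\ \big((i+1)^2+1\big)\varepsilon\ \le\ 2\cdot4^{j+1}\varepsilon.$$

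Thus $\varepsilon\ge2^{-5j-6}n$, and squaring gives item 2. ∎

#### 3.3.3 The function

The input alphabet consists of the edges of the generator and the letters $a_0,\ldots,a_p,b,\#$. An input is *well formed* if it has the shape

$$w=Z_0\,t_1Z_1\cdots t_\ell Z_\ell\,\#\cdots\#,$$

where $t_1\cdots t_\ell$ is a path and each *segment* $Z_i$ is

$$a_0^{u_i}a_1^{y_{i,1}}\cdots a_p^{y_{i,p}},$$

followed by a block $b^{s_j}$ if $t_i$ is the $j$-th emit of the path. All exponents, and the number of final letters $\#$, may be zero. The well-formed inputs form a regular language.

For a well-formed $w$, let $\sigma$ be the sequence of digits on its path, and put $n=s_0=|w|$. Define

$$Q(w)=S_\sigma-2^{11}P.$$

The function $f$ has a one-letter output alphabet. Its output is empty on inputs that are not well formed. On the other inputs,

$$|f(w)|=\big\lfloor\rho\,(Cn^2+Q(w))\big\rfloor.$$

**Claim 3.8.** *This defines a polyregular function.*

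*Proof.* Each defect and each $s_j$ is a sum of coefficients attached to the input positions. For example, the defect $u_0-n/64$ gives coefficient $63/64$ to the letters $a_0$ in $Z_0$, and coefficient $-1/64$ to all other positions. After expanding the products, $Q(w)$ becomes a sum of *weights* over ordered pairs of positions.

The weight of a pair is determined by:

- the labels of the two positions;
- the edges next to their segments;
- whether the segments are equal or adjacent, and whether either is $Z_0$;
- for letters $b$, whether they follow the same emit, consecutive emits, or the first emit.

Hence there are finitely many weights, all rational. The set of pairs with a given weight is MSO definable.

We check that every weight is at least $-C$. All coefficients in the defects have absolute value at most $1$. A position has a nonzero coefficient in at most five defects: the defect $u_0-n/64$, the defect for its own coordinate, one zero test, and two defects of the next step. So the term $-2^{11}P$ contributes at least $-5\cdot2^{11}$ to any pair. The reward contributes at least $-1$. The sum is greater than $-C$.

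Choose a positive integer $N$ such that $N\rho\,(C+\omega)$ is an integer for every weight $\omega$. An MSO interpretation of dimension two can produce this many letters for each pair of weight $\omega$. Compose it with the transducer that keeps every $N$-th letter. The result is $f$. ∎

**Claim 3.9.** *Every well-formed $w$ satisfies $Q(w)\le xn^2$.*

*Proof.* If the path in $w$ is a run, then Lemma 3.6 gives

$$Q(w)\le S_\sigma\le\mathrm{val}(\sigma)n^2\le xn^2.$$

Otherwise, suppose that the first faulty step is in phase $j$. The first $j-1$ digits of $\sigma$ are emitted by a run, so their value is at most $x$. By (3) and Lemma 3.6,

$$S_\sigma\le(x+2^{-10j-1})\,n^2.$$

By Lemma 3.7, we have $2^{11}P\ge2^{-10j-1}n^2$. Subtracting proves the claim. ∎

Claim 3.9 gives the bound $|f(w)|\le\rho\,(C+x)|w|^2$ from the Compilation Lemma. It remains to show that this bound is asymptotically attained.

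Fix a run, let $\sigma$ be its digit sequence, and let $n$ be large. Take the vectors $z_i$ from item 1 of Lemma 3.7, and the optimal $s_1,s_2,\ldots$ from Lemma 3.6 with $s_0=n$. For these real numbers,

$$S_\sigma-2^{11}P=\mathrm{val}(\sigma)n^2.$$

Their sum, excluding $s_0$, is at most $n/2+n/31$. Round them down to integers, write the corresponding well-formed string, and pad it with $\#$ to length exactly $n$.

The run is fixed, so we have changed a fixed number of arguments of a fixed quadratic form, each by less than $1$. The resulting input $w$ therefore satisfies

$$Q(w)\ge\mathrm{val}(\sigma)n^2-O(n).$$

It follows that

$$\liminf_n\ \gamma_f(n)/n^2\ \ge\ \rho\,(C+\mathrm{val}(\sigma)).$$

Taking the supremum over all runs shows that the leading coefficient is $\rho\,(C+x)$. This proves the Compilation Lemma. ∎

**Remark.** The nearly optimal inputs above have length exactly $n$. Multiplying the output length by $|w|^{k-2}$ therefore gives Theorem 3.1 for every degree $k\ge2$.

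## A From Turing machines to generators

This appendix completes the proof of Theorem 3.1. The Turing machine from that proof uses space $O(j)$ and time $O(2^{12j/13})$ in phase $j$. Between phases, it needs only the list of digits emitted so far. We use the standard encoding of stacks by counters [6, 13], spreading each stack over several counters to keep their values small.

Represent each tape by two stacks over an alphabet $\{1,\ldots,\beta\}$. There is a constant $H$ such that every stack has height at most $Hj$ in phase $j$. Choose $r$ such that

$$(\beta+1)^{H/r}\le2^{1/30}.$$

Store each stack in $r$ counters, placing the $i$-th symbol from the bottom in counter $i \bmod r$. Each counter holds its symbols as a number in base $\beta+1$, with the most recent symbol least significant. The finite control remembers the stack height modulo $r$. In phase $j$, every counter has value $O(2^{j/30})$.

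To push a symbol, multiply the appropriate counter by $\beta+1$ and add the symbol. To pop, divide it by $\beta+1$ and read the remainder, which is zero exactly when the stack is empty. With one auxiliary counter, both operations take $O(2^{j/30})$ steps. Phase $j$ of the simulation thus takes

$$O\big(2^{(12/13+1/30)j}\big)$$

steps on every run. Since $12/13+1/30<1$, this is at most $2^{j-1}$ for all sufficiently large $j$.

It remains to handle the early phases. Fix a large $j_0$. Let the generator begin by emitting the first $j_0$ digits of the expansion of $x$, one per step. At the start of phase $j_0+1$, it pushes these digits onto the stack that stores the list of digits, and then continues with the simulation.

This initialization takes $O(j_0\,2^{j_0/30})$ steps, with a constant independent of $j_0$. For large $j_0$, it takes at most $2^{j_0}$ steps. Every phase $j$ now has at most $2^j$ steps, so we have a generator. All its digit sequences can be emitted by the Turing machine, and it can emit every prefix of the expansion.

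## B Proof of Corollary 3.3

Write $c=1+\sum_i b_i2^{-Di}$.

**From item 1 to item 2.** After adding a clock, we may assume that the machine for $\{1^i:b_i=1\}$ uses space $O(i)$ and time $O(2^{Ei})$ on every run, for some integer $E\ge1$. Take $D=14E$.

On input $1^m$, start with $q=1$. For each $i\le\lceil m/D\rceil$, simulate one nondeterministically chosen run on $1^i$, and add $2^{-Di}$ to $q$ if this run accepts. The result is always at most $c$. For the best choices, it misses only the terms with $i>\lceil m/D\rceil$, whose sum is at most $2^{-m}$.

The space used is $O(m)$, and the time is $2^{m/14}$ times a polynomial in $m$. So $c\in\mathcal L_{1/13}$, and Theorem 3.1 gives a quadratic function with leading coefficient $c$.

**From item 2 to item 1.** By Theorem 2.3, we have $c\in\mathcal L_3$. Suppose that we already know

$$c'=1+\sum_{l<i}b_l2^{-Dl}.$$

If $b_i=1$, then $c\ge c'+2^{-Di}$. If $b_i=0$, then $c\le c'+2^{-Di}/3$, since $D\ge2$. Therefore $b_i=1$ exactly when the machine from Definition 2.2, on input $1^{Di+1}$, has an accepting run with

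$$q\ge c'+2^{-Di-1}.$$

Nondeterministic linear space is closed under complement [12, 18], so both outcomes of this test can be certified in space $O(i)$. We compute $b_1,\ldots,b_i$ in turn, reusing the same space, and accept if $b_i=1$. ∎
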